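\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{A short proof of tameness and triangulability for free Poisson
algebras in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A computation with partial derivatives shows that, in characteristic
zero, every locally finite derivation of the free Poisson algebra on
$x,y$ preserves the polynomial ring in $x,y$. This gives a short proof
of the theorems of Makar-Limanov, Turusbekova and Umirbaev on the
triangulability of locally nilpotent derivations and the tameness of
automorphisms of this algebra.
\end{abstract}

\noindent{\bf Mathematics Subject Classification (2020):} Primary
17B63; Secondary 17B40, 14R10.

\noindent{\bf Key words:} free Poisson algebras, locally finite
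derivations, tame automorphisms.

\section{Introduction}

Over a field $k$ of characteristic zero, the automorphisms of $k[x,y]$
are tame \cite{Jung,Kulk} and its locally nilpotent derivations are
triangulable \cite{Rentschler}. The free Lie algebra on two generators
has only linear automorphisms \cite{Cohn}. From these three classical
results Makar-Limanov, Turusbekova and Umirbaev \cite{MTU} derived
triangulability and tameness for the free Poisson algebra
$P=P\langle x,y\rangle$. They analyze a minimal counterexample by means
of several gradings and two kinds of leading coefficients.

Tameness has since been obtained from the Freiheitssatz for Poisson
algebras \cite{MU11}, from the study of Poisson dependent pairs
\cite{MS}, and by Fox calculus \cite{U12}. The shortest earlier route
known to us, and the closest to ours, is that of Makar-Limanov and
Umirbaev \cite{MU16}, who prove that automorphisms of the Poisson field
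of fractions of $P$ preserve $k(x,y)$. They introduce the universal
enveloping algebra of this field, find a basis of it, and identify its
associated graded algebra. They then use the equivalence of left
dependence with Lie dependence, together with the Shirshov--Witt
theorem.

The proof given here needs none of this apparatus. We show, using only
the Leibniz and chain rules, that a locally finite derivation of $P$
which did not preserve $k[x,y]$ would produce a nonlinear automorphism
of a free Lie algebra on two generators. Triangulability is then
immediate, and tameness follows by considering a single conjugate of
the Euler derivation.

Some ingredients are borrowed. The symbol of an element $f$, which we
define by an explicit formula, corresponds to the leading part of the
Hamiltonian $h_f$ in \cite{U12,MU16}. The ideas of contradicting Cohn's
theorem by an exponential, and of studying an automorphism by
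conjugating derivations, are both in \cite{MTU}. What we add is the
symbol of a derivation (Lemma~\ref{l2}), which replaces all of
\cite[Section 2]{MTU} and applies to locally finite derivations, and
the resulting use of the Euler derivation.

Section 2 treats symbols and locally finite derivations. The two
theorems are deduced in Section 3.

\section{Symbols of derivations}

Throughout, $k$ is a field of characteristic zero. Let $L$ be the free
Lie algebra over $k$ on $x,y$. Fix a basis $e_1=x,\ e_2=y,\ e_3,\ldots$
of $L$ consisting of Lie monomials, and let $d_i$ be the degree of
$e_i$. The free Poisson algebra on $x,y$ is the polynomial ring
$P=k[e_1,e_2,\ldots]$ with the bracket
\begin{equation}\label{bracket}
\{f,g\}=\sum_{i,j}f_i\,g_j\,[e_i,e_j],\qquad
f_i=\frac{\partial f}{\partial e_i},\quad
g_j=\frac{\partial g}{\partial e_j}
\end{equation}
(see \cite{Shestakov}). Derivations and automorphisms of $P$ are
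understood to be $k$-linear and to respect both the product and the
bracket. They are determined by their values at $x$ and $y$. A
derivation $D$ is \emph{locally finite} if, for each $f$, the elements
$f,Df,D^2f,\ldots$ span a finite-dimensional space. It is
\emph{locally nilpotent} if each such sequence is eventually zero.

Put $P_n=k[e_i : d_i\le n]$, so that
\[
k=P_0\subset P_1=k[x,y]\subset P_2\subset\cdots,\qquad
P=\bigcup_n P_n .
\]
Let $K$ be the field of fractions of $P$, regarded merely as a field of
scalars. Then $L_K=K\otimes_kL$, with
$[a\otimes u,b\otimes v]=ab\otimes[u,v]$, is the free Lie algebra over
$K$ on $X=1\otimes x$ and $Y=1\otimes y$. For $n\ge1$ define the
\emph{symbol map}
\[
\sigma_n:P_n\longrightarrow L_K,\qquad
\sigma_n(f)=\sum_{d_i=n}f_i\otimes e_i .
\]
Its values are homogeneous of degree $n$ in $X,Y$. It is
$P_{n-1}$-linear, it sends a homogeneous element $u\in L$ of degree $n$
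to $1\otimes u$, and its kernel is $P_{n-1}$ because the characteristic
is zero.

\begin{lemma}\label{l1}
If $f\in P_m$ and $g\in P_n$, where $m,n\ge1$, then
$\{f,g\}\in P_{m+n}$ and
\[
\sigma_{m+n}(\{f,g\})=[\sigma_m(f),\sigma_n(g)].
\]
\end{lemma}

\begin{proof}
Only terms with $d_i\le m$ and $d_j\le n$ occur in (\ref{bracket}).
The coefficients $f_ig_j$ lie in $P_{m+n-1}$, and so does $[e_i,e_j]$
unless $d_i=m$ and $d_j=n$. Hence $\{f,g\}\in P_{m+n}$, and its symbol
is $\sum_{d_i=m,\,d_j=n}f_ig_j\otimes[e_i,e_j]$.
\end{proof}

\begin{lemma}\label{l2}
Let $D$ be a derivation of $P$ with $Dx,Dy\in P_{r+1}$, where $r\ge1$.
Let $\Delta$ be the $K$-linear derivation of $L_K$ given by
\[
\Delta X=\sigma_{r+1}(Dx),\qquad \Delta Y=\sigma_{r+1}(Dy).
\]
Then, for all $n\ge1$ and $f\in P_n$,
\begin{equation}\label{symbol}
Df\in P_{n+r}\qquad\text{and}\qquad
\sigma_{n+r}(Df)=\Delta\sigma_n(f).
\end{equation}
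\end{lemma}

\begin{proof}
First let $f$ be a Lie monomial of degree $n$. For $n=1$,
(\ref{symbol}) is the definition of $\Delta$. Otherwise $f=\{u,v\}$,
where $u,v$ are Lie monomials of degrees $s,t$ with $s+t=n$. By
induction and Lemma~\ref{l1}, the element $Df=\{Du,v\}+\{u,Dv\}$ lies
in $P_{n+r}$ and
\[
\sigma_{n+r}(Df)
=[\Delta\sigma_s(u),\sigma_t(v)]+[\sigma_s(u),\Delta\sigma_t(v)]
=\Delta\sigma_n(f).
\]

For arbitrary $f\in P_n$ the chain rule gives
$Df=\sum_{d_i\le n}f_i\,De_i\in P_{n+r}$. Since $r\ge1$, every $f_i$
lies in $P_{n+r-1}$. So does $De_i$ when $d_i<n$. Therefore
\[
\sigma_{n+r}(Df)=\sum_{d_i=n}f_i\,\sigma_{n+r}(De_i)
=\sum_{d_i=n}f_i\,\Delta(1\otimes e_i)=\Delta\sigma_n(f).\qedhere
\]
\end{proof}

The next lemma is the theorem of Cohn \cite{Cohn} that is also used in
\cite{MTU}. We include the standard leading term argument only for
completeness.

\begin{lemma}\label{l3}
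Every $K$-automorphism of $L_K$ preserves $KX+KY$.
\end{lemma}

\begin{proof}
We work in the free associative algebra $U=K\langle X,Y\rangle\supset
L_K$, and a bar denotes the highest homogeneous component. Let $u,v$ be
the images of $X,Y$. After a change of basis in $Ku+Kv$, we may assume
that $\bar u,\bar v$ are not proportional and that $\deg u\ge\deg v$.

As a Lie polynomial in $u,v$, the element $X$ equals $au+bv$ for some
$a,b\in U$. If $a$ or $b$ is not a scalar, the highest components must
cancel, so $\bar a\bar u=-\bar b\bar v\ne0$ and $\deg a\le\deg b$.
Choose a word occurring in $\bar a$, keep on both sides the terms that
begin with it, and delete this prefix. We get $\bar u=c\bar v$ with
$c\in U$. The degree defined by the Poincar\'e--Birkhoff--Witt
filtration of $U=U(L_K)$ is additive on products and equals $1$ on
nonzero Lie elements. Thus $c\in K$, a contradiction. Hence
$X\in Ku+Kv$, and likewise $Y\in Ku+Kv$, so $Ku+Kv=KX+KY$.
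\end{proof}

\begin{proposition}\label{p1}
Every locally finite derivation $D$ of $P$ preserves $k[x,y]$.
\end{proposition}

\begin{proof}
Take the least $r\ge0$ with $Dx,Dy\in P_{r+1}$. We must show that
$r=0$. If $r\ge1$, the derivation $\Delta$ of Lemma~\ref{l2} is nonzero
by the minimality of $r$, and iterating (\ref{symbol}) gives
\[
\Delta^jX=\sigma_{1+jr}(D^jx),\qquad \Delta^jY=\sigma_{1+jr}(D^jy).
\]
By local finiteness, all $D^jx$ and $D^jy$ lie in a single $P_N$, so
these symbols vanish for $j\ge N$. Thus $\Delta$ is locally nilpotent,
and $\exp\Delta$ is a $K$-automorphism of $L_K$. The components of
degree $r+1\ge2$ of $(\exp\Delta)X$ and $(\exp\Delta)Y$ are $\Delta X$
and $\Delta Y$. They are not both zero, contrary to Lemma~\ref{l3}.
\end{proof}

\section{The main results}

An automorphism of $k[x,y]$ or of $P$ is \emph{elementary} if, up to
interchanging the roles of $x$ and $y$, it has the form
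$x\mapsto\alpha x+h(y)$, $y\mapsto y$, with $\alpha\in k^*$ and
$h\in k[y]$. Products of elementary automorphisms are called
\emph{tame}. Each tame automorphism of $k[x,y]$ extends, factor by
factor, to a tame automorphism of $P$. We use the following two facts
about the polynomial ring.

\begin{itemize}
\item Every automorphism of $k[x,y]$ is tame \cite{Jung,Kulk}.
\item For every locally nilpotent derivation $\delta$ of $k[x,y]$ there
are a tame automorphism $\psi$ and $h\in k[y]$ with
$\psi^{-1}\delta\psi=h(y)\,\partial/\partial x$ \cite{Rentschler}.
\end{itemize}

\begin{theorem}[\cite{MTU}]\label{t1}
For every locally nilpotent derivation $D$ of $P$ there are a tame
automorphism $\varphi$ of $P$ and a polynomial $h\in k[y]$ such that
$\varphi^{-1}D\varphi$ is the derivation $x\mapsto h(y)$, $y\mapsto0$.
\end{theorem}

\begin{proof}
By Proposition~\ref{p1}, $D$ restricts to a locally nilpotent
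derivation of $k[x,y]$. Choose $\psi$ and $h$ for this restriction by
Rentschler's theorem, and extend $\psi$ to a tame automorphism
$\varphi$ of $P$. Then $\varphi^{-1}D\varphi$ takes the required values
at $x$ and $y$.
\end{proof}

\begin{theorem}[\cite{MTU}]\label{t2}
Every automorphism $\theta$ of $P$ is tame.
\end{theorem}

\begin{proof}
Let $I$ be the ideal of the commutative ring $P$ generated by all
brackets. It is stable under all derivations and automorphisms of $P$.
By (\ref{bracket}), $I=(e_3,e_4,\ldots)$, so
\[
P=k[x,y]\oplus I.
\]
Let $E$ be the Euler derivation, given by $Ex=x$ and $Ey=y$. It
multiplies a monomial $e_{i_1}\cdots e_{i_s}$ by
$d_{i_1}+\cdots+d_{i_s}$. Hence $E$ is locally finite and fixes no
nonzero element of $I$.

The derivation $D=\theta E\theta^{-1}$ has the same two properties,
since $\theta(I)=I$. By Proposition~\ref{p1} it preserves $k[x,y]$ as
well as $I$. So if $Df=f$, then $D$ fixes the component of $f$ in $I$,
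and this component is zero. As $D$ fixes $\theta(x)$ and $\theta(y)$,
both lie in $k[x,y]$.

The same holds for $\theta^{-1}$, so $\theta$ restricts to an
automorphism of $k[x,y]$. This restriction is tame by Jung's theorem,
and its tame extension to $P$ agrees with $\theta$ at $x$ and $y$.
\end{proof}

\begin{corollary}[\cite{MTU}]
Restriction is an isomorphism
$\operatorname{Aut}P\to\operatorname{Aut}k[x,y]$. Every automorphism of
$P$ multiplies $\{x,y\}$ by a nonzero scalar, and every locally
nilpotent derivation of $P$ annihilates $\{x,y\}$.
\end{corollary}

\begin{proof}
Restriction is defined by Theorem~\ref{t2}, injective because $x,y$
generate $P$, and surjective by Jung's theorem. By (\ref{bracket}), an
automorphism multiplies $\{x,y\}$ by the Jacobian determinant of its
restriction, which lies in $k^*$. The last assertion now follows from
Theorem~\ref{t1}, since $\{h(y),y\}=0$.
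\end{proof}

\begin{thebibliography}{99}

\bibitem{Cohn} P.\,M.\,Cohn, Subalgebras of free associative algebras,
Proc. London Math. Soc. (3), 14 (1964), 618--632.

\bibitem{Jung} H.\,W.\,E.\,Jung, \"Uber ganze birationale
Transformationen der Ebene, J. reine angew. Math., 184 (1942),
161--174.

\bibitem{Kulk} W.\,van der Kulk, On polynomial rings in two variables,
Nieuw Arch. Wiskunde (3), 1 (1953), 33--41.

\bibitem{MS} L.\,Makar-Limanov, I.\,Shestakov, Polynomial and Poisson
dependence in free Poisson algebras and free Poisson fields,
J. Algebra, 349 (2012), 372--379.

\bibitem{MTU} L.\,Makar-Limanov, U.\,Turusbekova, U.\,Umirbaev,
Automorphisms and derivations of free Poisson algebras in two
variables, J. Algebra, 322 (2009), 3318--3330; arXiv:0708.1148.

\bibitem{MU11} L.\,Makar-Limanov, U.\,Umirbaev, The Freiheitssatz for
Poisson algebras, J. Algebra, 328 (2011), 495--503; arXiv:1004.2747.

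\bibitem{MU16} L.\,Makar-Limanov, U.\,Umirbaev, Free Poisson fields and
their automorphisms, J. Algebra Appl., 15 (2016), 1650196;
arXiv:1202.4382.

\bibitem{Rentschler} R.\,Rentschler, Op\'erations du groupe additif sur
le plan affine, C.\,R. Acad. Sci. Paris, 267 (1968), 384--387.

\bibitem{Shestakov} I.\,P.\,Shestakov, Quantization of Poisson
superalgebras and speciality of Jordan Poisson superalgebras, Algebra
and Logic, 32 (1993), 309--317.

\bibitem{U12} U.\,Umirbaev, Universal enveloping algebras and universal
derivations of Poisson algebras, J. Algebra, 354 (2012), 77--94;
arXiv:1102.0366.

\end{thebibliography}
\end{document}
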